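\documentclass[11pt,letterpaper]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\oo}{\mathfrak{o}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pim}{Pim}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Three squares and the intersection of all Hassett divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
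We give a short proof of the theorem of Gal and Nuer that the cubic fourfolds lying on every Hassett divisor form a locus of dimension sixteen. The proof rests on a quaternary quadratic form which omits $2$ and $6$ and takes every Hassett discriminant $d$ as a value at a vector with last coordinate $1$. This vector is read off from any expression of $4d-27$ as a sum of three squares, by the same recipe for all $d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the geometry of a smooth cubic fourfold $X\subset\mathbb{P}^5_{\mathbb{C}}$ is recorded by the positive-definite lattice $A(X)=H^4(X,\Z)\cap H^{2,2}(X)$, together with the square $h_X^2\in A(X)$ of the hyperplane class. Many questions about the twenty-dimensional moduli space $\CC$ of these fourfolds therefore reduce to the arithmetic of quadratic forms.

Hassett \cite{Has00} considered the locus $\CC_d\subset\CC$ where $h_X^2$ lies in a primitive rank two sublattice of $A(X)$ of discriminant $d$. He showed that it is an irreducible divisor when $d$ belongs to
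\[
\HH:=\{d\in\Z\mid d\geq 8,\ d\equiv 0,2 \pmod 6\},
\]
and is empty otherwise. Yang and Yu \cite{YangYu} extended his theory to lattices of higher rank and discovered that the closed subset
\[
\ZZ:=\bigcap_{d\in\HH}\CC_d
\]
is nonempty. They placed its dimension between $13$ and $16$ and asked for the exact value \cite[Question 7.14, Remark 7.15]{YangYu}. Gal and Nuer \cite{GN23} found the answer, and the purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Gal--Nuer; see Theorem \ref{thm:main}]
The locus $\ZZ$ has dimension $16$.
\end{theorem}

The substance of the theorem is arithmetic. One needs a positive-definite form in only four variables whose nonzero values are exactly the elements of $\HH$, each attained at a primitive vector. In the notation of \cite{GN23}, recalled in Definition \ref{def:rank}, the statement is as follows.

\begin{theorem}[Gal--Nuer; see Corollary \ref{cor:rank}]
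We have $r(\HH)=r_{prim}(\HH)=4$.
\end{theorem}

We know of two earlier proofs. Both fix one variable of a quaternary form and solve the remaining ternary problem, a method that goes back at least to Ramanujan \cite{Ram}. In \cite{GN23} the fixed variable is $1$, $2$, $3$ or $6$ according to the class of $d$ modulo $24$. A sum of three squares is then modified using auxiliary results on $x^2+y^2$, and a result on $x^2+5y^2$ secures primitivity. The second proof \cite[\S3]{GN26}, also by Gal and Nuer, is shorter and is the closest to ours. It uses a form $F$, coming from cubics with four planes, for which $8F=a^2+3b^2+3c^2+57u^2$ with $a,b,c$ linear. There one takes $u=-3$ or $u=1$ according to whether or not $d\equiv 6\pmod{18}$, and treats $d=24,42,60$ separately. The ternary equation is solved by local computations, the Hasse--Minkowski theorem and a passage from rational to integral solutions, and a further substitution makes $a,b,c$ odd.

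Our contribution is a form $f$ for which a single value of the fixed variable suffices. It satisfies
\[
4f=a^2+b^2+c^2+27u^2
\]
with $a,b,c$ linear, and we always take $u=1$, so that primitivity is automatic. For each $d\in\HH$ the number $4d-27$ is positive and congruent to $5$ modulo $8$, hence a sum of three squares, and \emph{every} such expression gives a solution after reordering and changing signs. No discriminant needs separate treatment, and no auxiliary results on binary forms are required.

The rest of the argument follows the lines of \cite{YangYu,GN23}. As in both earlier proofs, the link with geometry is the general existence theorem of Yang and Yu for lattice polarizable cubics (Theorem \ref{thm:YY}). We use no result of \cite{GN23,GN26}, and we include a proof of the known bound $\dim\ZZ\leq16$. The component of $\ZZ$ that we obtain differs from those written down in \cite{GN23,GN26} (Remark \ref{rem:component}). We do not address the questions raised in \cite{GN23} about the number of components of $\ZZ$ and its equidimensionality.

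\section{Lattices, ternary forms, and supporting rank}

\subsection{Lattices and quadratic forms}
By a \emph{lattice} we mean a free abelian group $L$ of finite rank with a non-degenerate symmetric pairing $\langle-,-\rangle$ valued in $\Z$. The \emph{norm} of $v\in L$ is $\langle v,v\rangle$, a \emph{root} is a vector of norm $2$, and the \emph{discriminant} of $L$ is its Gram determinant. A subgroup is \emph{primitive} when the quotient by it has no torsion, and a nonzero vector is primitive when it generates a primitive subgroup.

An \emph{integral quadratic form of rank $n$} is a homogeneous quadratic polynomial $q$ in $n$ variables with integer coefficients. We write $\im(q)$ for its set of values on the nonzero vectors of $\Z^n$, and $\Pim(q)$ for its set of values on the primitive ones.

\subsection{Supporting rank}

\begin{definition}[\cite{GN23}]\label{def:rank}
Let $S$ be a set of positive integers. Its \textbf{supporting rank} $r(S)$ is the least rank of a positive-definite integral quadratic form $q$ with $\im(q)=S$. Its \textbf{primitive supporting rank} $r_{prim}(S)$ is the least rank of such a form with $\Pim(q)=\im(q)=S$.
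\end{definition}

\subsection{Ternary forms}
We need two classical facts, one for each bound on the supporting rank of $\HH$. The first is the three-square theorem.

\begin{theorem}[{Legendre, Gauss; \cite[Chapter IV, Appendix]{Serre}}]\label{thm:three}
Every positive integer not of the form $4^k(8l+7)$ is a sum of three squares of integers.
\end{theorem}

The second is a well-known consequence of Hilbert's product formula (compare \cite[p.~142]{Conway}). We recall the argument.

\begin{proposition}\label{prop:ternary}
Let $q$ be a positive-definite integral quadratic form of rank at most $3$. Then some positive integer is not the value of $q$ at any rational vector.
\end{proposition}

\begin{proof}
After adding squares of new variables and diagonalizing over $\Q$, we may assume that $q=\alpha x^2+\beta y^2+\gamma z^2$ with $\alpha,\beta,\gamma$ positive integers. The Hilbert symbol $(-\alpha\beta,-\alpha\gamma)$ equals $-1$ at the real place. Its product over all places is $1$ \cite[Chapter III, Theorem 3]{Serre}, so it also equals $-1$ at some prime $p$. This means that $K=\Q_p(\sqrt{-\alpha\beta})$ is a quadratic extension of $\Q_p$ and that $-\alpha\gamma$ is not a norm from $K$.

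Choose $t\in\Q_p^\times$ with $t^2=1-p^3$, which is possible by Hensel's lemma, also for $p=2$. A rational solution of $q(x,y,z)=\alpha\beta\gamma(p^3-1)$ would give
\[
(\alpha x)^2+\alpha\beta y^2=-\alpha\gamma\,(z^2+\alpha\beta t^2).
\]
The last factor is the norm of a nonzero element of $K$, and the left side is a norm too. Hence $-\alpha\gamma$ would be a norm, a contradiction.
\end{proof}

\section{The Hassett subset}

The set $\HH$ meets every square class of positive rationals, which gives the lower bound at once.

\begin{corollary}\label{cor:lower}
A positive-definite integral quadratic form $q$ with $\HH\subset\im(q)$ has rank at least $4$.
\end{corollary}

\begin{proof}
For each positive integer $n$ we have $36n\in\HH$. If $q(v)=36n$, then $q(v/6)=n$. Now apply Proposition \ref{prop:ternary}.
\end{proof}

The forms relevant to cubic fourfolds arise from the following construction, used in \cite{YangYu,GN23}.

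\begin{definition}
Let $L$ be a lattice and $\oo\in L$ a vector of norm $3$, which is necessarily primitive. We call $\oo$ \textbf{distinguished} if every vector orthogonal to it has even norm. The \textbf{associated form} of $(L,\oo)$ is the integral quadratic form on $L/\Z\oo$ given by
\[
f_L(v+\Z\oo)=3\langle v,v\rangle-\langle\oo,v\rangle^2 .
\]
\end{definition}

The right side is three times the norm of the projection of $v$ orthogonal to $\oo$. Thus $f_L$ is well defined, and it is positive-definite exactly when $L$ is. The right side is also the Gram determinant of $\oo$ and $v$. The primitive rank two sublattices containing $\oo$ are the groups $\Z\oo+\Z v$ with $v+\Z\oo$ primitive in $L/\Z\oo$, so their discriminants make up $\Pim(f_L)$. Taking $(L,\oo)=(A(X),h_X^2)$, we find that
\begin{equation}\label{eq:criterion}
[X]\in\ZZ\iff\HH\subset\Pim(f_{A(X)}).
\end{equation}

\section{The supporting rank of \texorpdfstring{$\HH$}{H}}\label{sec:form}

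Let $M$ be the lattice whose Gram matrix in a basis $\oo,e_1,e_2,e_3,e_4$ is
\[
\begin{pmatrix}
3&1&1&0&1\\
1&3&-1&0&0\\
1&-1&3&0&0\\
0&0&0&4&1\\
1&0&0&1&3
\end{pmatrix}.
\]
Its associated form $f=f_M$, evaluated on the class of $xe_1+ye_2+ze_3+ue_4$, is
\begin{equation}\label{eq:f}
\begin{aligned}
f(x,y,z,u)&=3(3x^2-2xy+3y^2+4z^2+2zu+3u^2)-(x+y+u)^2\\
&=8x^2-8xy+8y^2+12z^2+2u(3z-x-y)+8u^2 .
\end{aligned}
\end{equation}
Expanding the squares verifies the identity
\begin{equation}\label{eq:squares}
4f(x,y,z,u)=\bigl(4(x-y+z)+u\bigr)^2+\bigl(4(z-x)+2u\bigr)^2+\bigl(4(y+z)\bigr)^2+27u^2 .
\end{equation}

\begin{theorem}\label{thm:form}
The form $f$ is positive-definite, and every $d\in\HH$ equals $f(x,y,z,1)$ for some integers $x,y,z$. Moreover,
\[
\Pim(f)=\im(f)=\HH .
\]
\end{theorem}

\begin{proof}
Consider a nonzero vector $(x,y,z,u)\in\Z^4$. If $u\neq0$, then $f\geq 27/4>6$ by \eqref{eq:squares}. If $u=0$, then $f=8(x^2-xy+y^2)+12z^2\geq8$. By \eqref{eq:f}, the value of $f$ is even and is congruent to $-(x+y+u)^2$, hence to $0$ or $2$, modulo $3$. So $f$ is positive-definite and $\im(f)\subset\HH$.

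Now let $d\in\HH$. The integer $4d-27$ is positive and congruent to $5$ modulo $8$, so Theorem \ref{thm:three} provides integers $a,b,c$ with
\[
4d-27=a^2+b^2+c^2 .
\]
We normalize them in three steps, each of which preserves the earlier ones.
\begin{enumerate}
\item Modulo $8$, the three squares must be $1,4,0$ in some order. Reorder them so that $a$ is odd, $b\equiv2\pmod4$ and $c\equiv0\pmod4$.
\item Since $a^2+b^2+c^2\equiv d\not\equiv1\pmod3$, the number of entries of $(a,b,c)$ prime to $3$ is $0$, $2$ or $3$. Change signs so that the residues modulo $3$ are $(0,0,0)$, a permutation of $(1,-1,0)$, or $(1,1,1)$. Then $3\mid a+b+c$.
\item Replace $(a,b,c)$ by $(-a,-b,-c)$, if necessary, so that $a\equiv1\pmod4$.
\end{enumerate}
We can now write $(a,b,c)=(4r+1,\,4s+2,\,4t)$ with $r,s,t\in\Z$. As $a+b+c=4(r+s+t)+3$, the sum $r+s+t$ is divisible by $3$. Define integers
\[
z=\frac{r+s+t}{3},\qquad x=z-s,\qquad y=t-z .
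\]
Then $(x-y+z,\ z-x,\ y+z)=(r,s,t)$, and \eqref{eq:squares} gives
\[
4f(x,y,z,1)=a^2+b^2+c^2+27=4d .
\]
The vector $(x,y,z,1)$ is primitive, so $\HH\subset\Pim(f)\subset\im(f)\subset\HH$.
\end{proof}

Together with Corollary \ref{cor:lower}, this determines both ranks.

\begin{corollary}\label{cor:rank}
We have $r(\HH)=r_{prim}(\HH)=4$.
\end{corollary}

\begin{remark}
The sign changes in steps (2) and (3) are standard devices, and a normalization modulo $4$ also appears in \cite{GN26}. The form $f$ was built to fit them. It is the restriction of $\frac14(a^2+b^2+c^2+27u^2)$ to the subgroup of $\Z^4$ defined by
\[
(a,b,c)\equiv(u,2u,0)\pmod 4,\qquad a+b+c\equiv0\pmod 3 .
\]
The proof needs the coefficient of $u^2$ to be $3$ modulo $8$, to be divisible by $3$, and to lie strictly between $4\cdot6$ and $4\cdot8$. The number $27$ meets all three requirements.
\end{remark}

\section{Lattice polarizable cubic fourfolds}

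\subsection{Definitions and known results}
For every cubic fourfold $X$, the lattice $A(X)$ is positive-definite, has $h_X^2$ as a distinguished element, and contains no roots (\cite{Voisin,Has00}; see \cite[\S3]{YangYu}).

\begin{definition}[\cite{YangYu}]
Given a positive-definite lattice $L$, let $\CC_L\subset\CC$ be the set of those $[X]$ for which there is a primitive isometric embedding $L\hookrightarrow A(X)$ whose image contains $h_X^2$.
\end{definition}

We state the theorem of Yang and Yu only in rank at most $10$, where their additional hypothesis on the discriminant group holds automatically.

\begin{theorem}[{\cite[Theorem 5.1 and Lemma 4.8]{YangYu}}]\label{thm:YY}
Let $L$ be a positive-definite lattice with $2\leq\rk L\leq10$ which has a distinguished element $\oo$ and no roots. Then $\CC_L$ is a nonempty irreducible closed subvariety of $\CC$ of dimension $21-\rk L$. For each $[X]\in\CC_L$, the primitive embedding $L\hookrightarrow A(X)$ can be chosen to send $\oo$ to $h_X^2$.
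\end{theorem}

\subsection{The locus \texorpdfstring{$\CC_M$}{CM}}

\begin{proposition}\label{prop:CM}
For the lattice $M$ of Section \ref{sec:form}, the locus $\CC_M$ is an irreducible closed subvariety of dimension $16$ contained in $\ZZ$.
\end{proposition}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:YY}. The lattice $M$ is positive-definite because $f$ is. The function $v\mapsto\langle v,v\rangle-\langle\oo,v\rangle$ is additive modulo $2$ and is even on the five basis vectors. It is therefore even on all of $M$, so $\oo$ is distinguished. A root $v$ could not lie in $\Z\oo$ and would satisfy $f(v+\Z\oo)\leq6$, which Theorem \ref{thm:form} excludes. Hence $\CC_M$ is irreducible and closed of dimension $16$.

Given $[X]\in\CC_M$, choose a primitive embedding $M\hookrightarrow A(X)$ sending $\oo$ to $h_X^2$. It identifies $M/\Z\oo$ with a primitive subgroup of $A(X)/\Z h_X^2$ on which $f_{A(X)}$ restricts to $f$. Thus $\HH=\Pim(f)\subset\Pim(f_{A(X)})$, and $[X]\in\ZZ$ by \eqref{eq:criterion}.
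\end{proof}

\section{The dimension of \texorpdfstring{$\ZZ$}{Z}}

\begin{theorem}\label{thm:main}
We have $\dim\ZZ=16$, and $\CC_M$ is an irreducible component of $\ZZ$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:CM}, it remains to show that $\dim\ZZ\leq16$. Let $[X]\in\ZZ$. By \eqref{eq:criterion} and Corollary \ref{cor:lower}, we have $\rk A(X)\geq5$. Choose a primitive sublattice $L\subset A(X)$ of rank $5$ containing $h_X^2$. Then $[X]\in\CC_L$. The lattice $L$ is positive-definite, has no roots, and has $h_X^2$ as a distinguished element, so $\CC_L$ is closed of dimension $16$ by Theorem \ref{thm:YY}.

There are only countably many lattices up to isometry, so $\ZZ$ is covered by countably many closed subvarieties of $\CC$ of dimension $16$. An irreducible complex variety is not a countable union of proper closed subsets. Each irreducible component of $\ZZ$ therefore lies in one of these subvarieties.
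\end{proof}

\begin{remark}\label{rem:component}
The lattice $M$ has discriminant $144$, while the rank five lattices displayed in \cite{GN23} and \cite{GN26} have discriminants $208$ and $76$. By Theorem \ref{thm:YY} in rank $6$, the cubics with $\rk A(X)\geq6$ lie in countably many subvarieties of dimension $15$. A very general $[X]\in\CC_M$ thus has $A(X)\cong M$, and so $\CC_M$ differs from the components defined by those two lattices.
\end{remark}

\end{document}
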